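# Vertex cover problem studied by the $k$-step cavity method: A two-sided bound with nearly cubic convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature cavity method with $k$ steps of replica symmetry breaking gives a lower bound $x^{(k)}(c)$ on the minimum vertex cover density $x_c(c)$ of a random graph of connectivity $c$. We prove a matching upper bound: for every $c>e$, the difference $x_c(c)-x^{(k)}(c)$ is $O(k^{-3}\ln k)$. Integer cavity fields suffice. No stability assumption is made, and the reweighting parameters may be arbitrarily large. The proof shows that one step can always be removed from a nearly optimal $k$-step solution at a cost $O(k^{-4}\ln k)$.

## I. Introduction

The cavity method describes a spin glass of finite connectivity by a hierarchy of approximations, indexed by the number $k$ of steps of replica symmetry breaking [1]. Each step nests the order parameter in one more probability distribution, so calculations stop at small $k$. It is therefore important to know how much is lost by stopping.

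We study this question for the vertex cover problem. Take $N$ vertices and join each pair independently with probability $c/(N-1)$. A vertex cover is a set of vertices that meets every edge. The size of the smallest cover, divided by $N$, converges to a constant $x_c(c)$ [2].

The replica-symmetric value [3] is
$$
x^{(0)}(c)=1-\frac{2W(c)+W(c)^2}{2c},\qquad We^{W}=c . \tag{1}
$$
It is exact for $c\le e$ [4]. For $c>e$, Zhou [5] worked out the one-step solution with integer cavity fields and evaluated it by population dynamics. He regarded it as a lower bound on $x_c(c)$ and suggested non-integer fields as a way to improve it. Moment methods give the behaviour of $x_c(c)$ at large $c$ [6]. On random regular graphs, the one-step value is now known to be exact precisely for degrees at least 20 [7–9].

At general $c$, interpolation shows that every level of the hierarchy is a rigorous bound [10,11]. Panchenko [12] and OpenAI [13] recently proved the Mézard–Parisi formula, which says that the best bound over all $k$ is exact. A zero-temperature version for $K$-SAT is given in [14]. These results identify $x_c(c)$ as a limit, but we know of no published estimate of the error at given $k$. For the Sherrington–Kirkpatrick model, numerical work indicates an error of order $k^{-4}$ [15].

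Let $x^{(k)}(c)$ be the best $k$-step value with integer fields, defined in Section II. Our result is the following.

**Theorem.** *There is an absolute constant $C_0$ such that, for all $c>e$ and $k\ge2$,*
$$
x^{(k)}(c)\;\le\;x_c(c)\;\le\;x^{(k)}(c)+e^{C_0c}\,\frac{\ln k}{k^{3}} . \tag{2}
$$

The exponent has a simple origin. Up to logarithms, some step lies within relative distance $\epsilon\sim1/k$ of a neighbouring step and carries a share $\Delta\sim1/k$ of the fluctuations. Merging the two steps would naively cost $\epsilon\Delta$. Stationarity in the reweighting parameter gains a factor $\epsilon$, and the cavity equation gains a factor $\Delta$. The main difficulty is to make this uniform in the reweighting parameters.

Section II defines the functional and Section III derives its basic properties. Section IV treats the limit $k\to\infty$, and is the only place where [10–12] are needed. Sections V and VI estimate the fluctuations at one step, and Section VII removes that step. Section VIII discusses the result.

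Throughout, $C$ is an absolute constant and $C_c$ is a constant not exceeding $e^{Cc}$. Both may change from line to line.

## II. The energy functional

Put $n_i=1$ if vertex $i$ is uncovered and $n_i=0$ otherwise, and let
$$
E[\{n_i\}]=-\sum_i n_i+\sum_{(i,j)}n_in_j , \tag{3}
$$
where the second sum runs over edges. Covering one end of an uncovered edge never raises $E$. Hence $-\min E/N$ tends to $1-x_c(c)$.

Fix reweighting parameters $0=y_0<y_1\le\dots\le y_k<y_{k+1}=\infty$. A *survey* is a finite rooted tree with all its leaves at depth $k$. It carries positive transition probabilities $P$ from each node to its children, and a field $h\in[0,1]$ on each leaf. The survey is *integer* if all leaf fields are 0 or 1. Here $h$ is the positive part of the cavity field of [5]. A node at depth $j$ is itself the root of a survey with parameters $y_{j+1},\dots,y_k$.

Given several surveys, run an independent path down each one, and let $\mathcal F_j$ record the first $j$ steps. For a function $f$ of the leaves reached, put $f_k=f$ and
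$$
f_{j-1}=\frac1{y_j}\ln \mathsf E\big[e^{y_jf_j}\,\big|\,\mathcal F_{j-1}\big],\qquad [f]=f_0 . \tag{4}
$$
This operation is monotone and convex, and it commutes with adding constants. It is additive over functions of disjoint groups of surveys. Two steps with equal parameters can be fused into one. An idle step, in which each node has one child, can be inserted freely.

Define
$$
V(\omega_1,\dots,\omega_d)=\Big[\Big(1-\sum_i h_i\Big)_+\Big],\qquad L(\omega_1,\omega_2)=-\big[-\min(h_1,h_2)\big]. \tag{5}
$$
These are the energy gained by adding a vertex and the energy lost by adding an edge. Both lie in $[0,1]$. The field of an inner node $\omega$ is $h(\omega)=-[-h]$, computed in its subtree.

A *trial* consists of the parameters $y_j$ and a countably supported law $\mu$ on surveys. Its value is
$$
\Phi=\overline{V(\omega_1,\dots,\omega_d)}+\frac c2\,\overline{L(\omega_1,\omega_2)} . \tag{6}
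$$
The overbar averages over independent $\omega_i\sim\mu$ and over a Poisson variable $d$ of mean $c$. Let $b_k$ be the infimum of $\Phi$ over all $k$-step trials. Let $1-x^{(k)}(c)$ be the infimum over those with integer surveys.

For $k=0$ this gives Eq. (1). For $k=1$, an integer survey is described by the probability $p$ of the field 1, and
$$
y_1\Phi=\overline{\ln\Big[1+(e^{y_1}-1)\prod_{i\le d}(1-p_i)\Big]}-\frac c2\,\overline{\ln\big[1-(1-e^{-y_1})p_1p_2\big]} . \tag{7}
$$
Its stationarity equations are those of [5], with $y_1$ equal to twice the parameter $y$ used there.

We treat the two terms of Eq. (6) together by writing $f=\max(f^+,f^-)$:

- In the *vertex term*, $f^+=1-\sum_{i\le d}h_i$ and $f^-=0$.
- In the *edge term*, $d=2$, $f^+=-h_1$ and $f^-=-h_2$.

For a quantity $X$ defined in both terms, put $\mathcal B(X)=\overline{X_{\rm vertex}}-\frac c2\overline{X_{\rm edge}}$. Then $\Phi=\mathcal B(f_0)$. Also $\mathcal B(\sum_iX(\omega_i))=0$ for any bounded function $X$ of one survey.

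## III. The zero-temperature cavity formalism

*Reweighted paths.* For any $f$, let $Q^f$ be the law of the paths in which step $j$ has probability $P\,e^{y_j(f_j-f_{j-1})}$. For $j<n$, multiplying these factors gives, on $\mathcal F_n$,
$$
\ln\frac{Q^f(\,\cdot\,|\mathcal F_j)}{P(\,\cdot\,|\mathcal F_j)}=y_nf_n-y_{j+1}f_j-\sum_{j<m<n}(y_{m+1}-y_m)f_m . \tag{8}
$$
Induction in Eq. (4) also gives
$$
[f+g]=[f]+[g]_{Q^f}, \tag{9}
$$
where the last bracket uses $Q^f$ in place of $P$. In particular, the derivative of $f_j$ in a direction $g$ is $\mathsf E_{Q^f}[g|\mathcal F_j]$.

From now on $f$ is the vertex or edge function, and $Q=Q^f$. In the vertex term, let $J(\omega_1,\dots,\omega_d)$ be the survey on the product tree with path law $Q$ and leaf field $f$. Since $(f-h)_+=f-\min(f,h)$, Eq. (9) yields
$$
V(\omega_1,\dots,\omega_d,\omega)=V(\omega_1,\dots,\omega_d)-L\big(J(\omega_1,\dots,\omega_d),\omega\big). \tag{10}
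$$
Let $J\mu$ be the law of $J(\omega_1,\dots,\omega_d)$ under the overbar. The cavity equation is $J\mu=\mu$.

*Comparison with two product laws.* We have
$$
\max(f_j^+,f_j^-)\le f_j,\qquad e^{sf_j}\le e^{sf_j^+}+e^{sf_j^-}\quad(0<s\le y_{j+1}). \tag{11}
$$
The first inequality is monotonicity. The second is clear at the leaves. Averaging it with $s=y_j$ gives it at depth $j-1$, and subadditivity of $x^{s/y_j}$ extends it to smaller $s$.

A single survey has two natural path laws, $P^0=P$ and $P^1=Q^{-h}$. The laws $Q^\pm=Q^{f^\pm}$ are products of these. Each path has law $P^0$ in one of $Q^\pm$ and law $P^1$ in the other.

For $j<k$, put $t_j^\pm=e^{y_{j+1}(f_j^\pm-f_j)}$. Then $t_j^\pm\le1\le t_j^++t_j^-$, and
$$
t_j^\pm\,Q\le Q^\pm\ \text{ on }\mathcal F_j,\qquad Q(\,\cdot\,|\mathcal F_j)\le\sum_{\sigma=\pm}t_j^\sigma\,Q^\sigma(\,\cdot\,|\mathcal F_j). \tag{12}
$$
For the first bound, apply Eq. (8) between depths $0$ and $j$ and use $f_m\ge f_m^\pm$. For the second, apply it between $j$ and $k$ and use both parts of Eq. (11). These bounds do not deteriorate when the $y_j$ are large.

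*Positivity.* On surveys rooted at depth $j$, the kernel $1-e^{-sL}$ is positive semidefinite for $0<s\le y_{j+1}$. This is the positivity behind the interpolation bounds [10,11]. At the leaves the kernel is $\min(1-e^{-sh},1-e^{-sh'})$, which is positive semidefinite. Averaging with $s=y_j$ passes the property to depth $j-1$. Smaller $s$ follows because $1-(1-x)^{s/y_j}$ has nonnegative Taylor coefficients.

Letting $s\to0$ shows that $L$ is positive semidefinite. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the form and seminorm it defines on signed combinations of surveys.

Fix all but two arguments of $V$. Then
$$
|V(u,v)-V(u',v)-V(u,v')+V(u',v')|\le\|u-u'\|\,\|v-v'\|. \tag{13}
$$
To see this, let $T$ be the linear extension of $u\mapsto J(u,\text{fixed arguments})$. By Eq. (10), the left side is $|\langle T(u-u'),v-v'\rangle|$. Since $V$ is symmetric, $T$ is symmetric on combinations of total mass zero. For $\xi=u-u'$ this gives
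$$
\|T^n\xi\|^2\le\|\xi\|\,\|T^{2n}\xi\|,\qquad \|T^n\xi\|^2\le2 .
$$
Iterating over $n=1,2,4,\dots$ yields $\|T\xi\|\le\|\xi\|$, which proves Eq. (13). This iteration is a standard device in reflection positivity [16]. Equation (13) also holds with $L$ in place of $V$, directly by Cauchy–Schwarz.

*Stationarity.* By Eq. (10), the first variation of $\Phi$ in a direction $\xi=\mu'-\mu$ is
$$
\frac{d}{dt}\Phi(\mu+t\xi)\Big|_{t=0}=c\,\langle\xi,\mu-J\mu\rangle . \tag{14}
$$
The second derivative is at most $2c^2+2c$, because $V,L\in[0,1]$. Take $\mu'=J\mu$ and $t=\|J\mu-\mu\|^2/(2c+2)$. The resulting value cannot be below $b_k$, so
$$
\|J\mu-\mu\|^4\le 4(1+1/c)\,(\Phi-b_k). \tag{15}
$$

## IV. The $k\to\infty$ limit

Let $Z=\sum e^{-\beta E}$ be the partition function of Eq. (3), and put $\vartheta=1-e^{-\beta}$. We may use a Poisson number of edges, of mean $cN/2$, with independent uniform endpoints. This changes the mean of $\ln Z$ by $o(N)$.

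In the Mézard–Parisi functional, the leaves carry occupation probabilities $\tau\in[0,1]$ and the cascade parameters are $y_j/\beta<1$. Cascade averages are evaluated by the recursion (4), see [17]. Divided by $\beta$, the functional is
$$
\Phi_\beta=\overline{\Big[\beta^{-1}\ln\Big(1+e^\beta\prod_{i\le d}(1-\vartheta\tau_i)\Big)\Big]}-\frac c2\,\overline{\big[\beta^{-1}\ln(1-\vartheta\tau_1\tau_2)\big]} . \tag{16}
$$
Finite trees suffice in its infimum, since at fixed parameters a measurable order parameter can be approximated in $L^1$ by step functions.

We use two published results.

(a) The mean of $N^{-1}\ln Z$ is at most $\beta\Phi_\beta$ for every trial [10,11]. The bound of [11] allows an external field and covers pair Boltzmann factors $1-\vartheta n_1n_2$ with $0\le\vartheta<1$.

(b) For every bounded, permutation-symmetric random pair interaction, the lower limit of the mean of $N^{-1}\ln Z$ is at least the infimum of the corresponding functional over all $k$ and all trials [12, Theorem 2.1].

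Statement (b) has no external field, but one can be simulated. Replace the field by a Poisson number, of mean $MN$, of pair factors $\exp[\beta(n_i+n_j)/2M]$. Each site then feels the original field multiplied by $\mathrm{Poisson}(2M)/2M$. In the functional, the parts of these factors that act on cavity spins cancel between the two terms, by additivity. Thus both sides of (b) differ from their uniform-field values by $O(\beta M^{-1/2})$, uniformly over trials. Letting $M\to\infty$ gives (b) for Eq. (16).

Now define $h\in[0,1]$ by $e^{-\beta h}=1-\vartheta\tau$. The number $1-\vartheta\tau_1\tau_2$ lies between the maximum and the sum of $e^{-\beta h_1}$ and $e^{-\beta h_2}$. Therefore $|\Phi_\beta-\Phi|\le(1+c/2)\beta^{-1}\ln2$. A comparison of this kind is used for $K$-SAT in [14]. Letting $\beta\to\infty$ proves the first part of
$$
b_k\downarrow1-x_c(c),\qquad b_k\le1-x^{(k)}(c)\le b_{k-1}. \tag{17}
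$$

For the last inequality, take a $(k-1)$-step trial and add a step with parameter $Y$. In this step a leaf of field $h$ leads to field $0$ with probability $e^{-Yh}$, and to field $1$ otherwise. Both $V$ and $L$ change by at most $Y^{-1}\ln3$, and we let $Y\to\infty$.

In view of Eq. (17), the theorem follows by summation once we prove
$$
b_{k-1}-b_k\le C_c\,k^{-4}\ln k . \tag{18}
$$
Since $0\le b_k\le1$, we may assume that $k$ exceeds any given absolute constant.

## V. The fluctuations of a survey

Fix a trial with $\Phi\le b_k+k^{-16}$. Equation (18) is immediate in three cases.

- If two parameters coincide, fuse their steps.
- If $y_1<k^{-4}$, absorb the first step into $\mu$. This replaces the first average in Eq. (4) by an ordinary mean and changes $f_0$ by at most $y_1$.
- If $y_k>k^4$, turn each node of depth $k-1$ into a leaf with the same field. By Eq. (11), this changes $f_0$ by at most $\ln2/y_k$.

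We therefore assume
$$
k^{-4}\le y_1<\dots<y_k\le k^4 . \tag{19}
$$

*Pruning.* Follow each path to the first node of depth less than $k$, if any, at which the likelihood ratio $P^1/P^0$ leaves $[k^{-40},k^{40}]$. Replace the subtree of that node by idle steps ending in a leaf with the node's field. The fields of all retained nodes are unchanged.

To bound the effect, stop at the first depth $j$ at which one of the $d$ paths reaches such a node. The old and new values of $f_j$ both satisfy Eq. (11) with the same $f_j^\pm$. They therefore differ by at most
$$
y_{j+1}^{-1}\,e^{-y_{j+1}|f_j^+-f_j^-|}\le2k^4\min(t_j^+,t_j^-),
$$
where $t_j^\pm$ may be computed before or after pruning.

By convexity, the change in $f_0$ is at most the mean of this bound under the old or the new $Q$. In either case Eq. (12) gives
$$
Q\min(t_j^+,t_j^-)\le\sqrt{Q^+Q^-}=\prod_i\sqrt{P_i^0P_i^1}.
$$
The sum of $\sqrt{P^0P^1}$ over the nodes of a given depth is at most 1. Its sum over the pruned nodes of a survey is at most $2k^{-20}$. Hence $f_0$ changes by at most $4dk^{-16}$.

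We work with the pruned trial from now on. By Eq. (15), it satisfies
$$
\Phi\le b_k+C_ck^{-16},\qquad\|J\mu-\mu\|\le C_ck^{-4}. \tag{20}
$$

*The size of a step.* Consider a node $\omega$ of depth $l-1$, with children $u,u',\dots$, and write $y=y_l$. Put $q(u)=e^{-yh(u)}$ and $K(u,v)=e^{-yL(u,v)}$. By Eq. (11),
$$
\max\big(q(u),q(v)\big)\le K(u,v)\le q(u)+q(v).
$$
Let $\bar q$ be the $P$-mean of $q$ over the children. The one-step laws are $P^0=P$ and $P^1=Pq/\bar q$. Their average is $R=rP$, where $r=(1+q/\bar q)/2$.

The squared distance between $u$ and $u'$ for the kernel $1-K$ is
$$
\nu^2=2K(u,u')-K(u,u)-K(u',u').
$$
Define
$$
\delta(u,u')^2=\frac{\big(\sqrt{q(u)}-\sqrt{q(u')}\big)^2+\nu^2}{\max\big(q(u),q(u')\big)}\le3,\qquad D_l=\mathsf E_{R\otimes R}\,\delta^2 . \tag{21}
$$
Write $\mathsf E^a$ for the mean under $P^a$. We claim that, for $a=0,1$ and every $j$,
$$
\mathsf E^a\Big[\sum_{l>j}\frac{D_l}{y_l}\,\Big|\,\mathcal F_j\Big]\le C,\qquad \mathsf E^a\Big[\sum_{l>j}D_l\,\Big|\,\mathcal F_j\Big]\le C\ln k . \tag{22}
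$$

To prove this, define at the node $\omega$
$$
H_l=\sum_u\Big(\sqrt{P^0(u)}-\sqrt{P^1(u)}\Big)^2,\qquad S_l=\frac{\mathsf E_{P\otimes P}\,\nu^2}{2\bar q}.
$$
Children with $q/\bar q\notin[1/2,2]$ have $R$-mass at most $CH_l$. The others have $R\le3P/2$ and $q\ge\bar q/2$. It follows that $D_l\le C(H_l+S_l)$, and we treat the two parts in turn.

The quantity $H_l$ is at most the relative entropy of the two one-step laws in either order. These entropies are $y\,(\mathsf E^0h(u)-h(\omega))$ and $y\,(h(\omega)-\mathsf E^1h(u))$. After division by $y$ they telescope, which gives the first bound in Eq. (22) for $H_l$.

For the second bound, put $\gamma=1/(40\ln k)$. Let $X_l$ be the $\gamma$-th power of the likelihood ratio $P^{1-a}/P^a$ on $\mathcal F_l$. The inequality $x^\gamma\le1+2\gamma(\sqrt x-1)$ gives
$$
\mathsf E^a[X_l|\mathcal F_{l-1}]\le X_{l-1}(1-\gamma H_l).
$$
Before a pruned node is reached, $X$ lies in $[1/e,e]$. From that node on, $H_l=0$. The conditional mean of $\sum_{l>j}H_l$ is therefore at most $e^2/\gamma$.

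For $S_l$, put $z(\omega)=h(\omega)-L(\omega,\omega)$. By Eq. (11), a node of depth $j$ has $0\le z\le\min(1,\ln2/y_{j+1})$. With $\zeta=yz(u)\in[0,\ln2]$, the definition of $S_l$ becomes
$$
e^{yz(\omega)}=S_l+\mathsf E^1e^{\zeta}\le2 .
$$
Taking logarithms gives $yz(\omega)\ge S_l/2+\mathsf E^1\zeta+\frac14\mathrm{Var}^1\zeta$. Cauchy–Schwarz gives
$$
|\mathsf E^0\zeta-\mathsf E^1\zeta|\le H_l+2\sqrt{H_l\,\mathrm{Var}^1\zeta}\le5H_l+\tfrac14\mathrm{Var}^1\zeta .
$$
Hence, for both values of $a$,
$$
S_l\le2y_l\big(z(\omega)-\mathsf E^az(u)\big)+10H_l . \tag{23}
$$
The first term on the right telescopes after division by $y_l$. Without that division, summation by parts and $z\le\ln2/y_{j+1}$ bound its total by $2\ln2\,(1+\ln(y_k/y_1))$. Together with Eq. (19), this proves Eq. (22).

*Several surveys.* Let $M_j^a\ge1$ be the maximum of $(P^{1-a}/P^a)^{1/2}$ along the path up to depth $j$. Doob's maximal inequality gives $\mathsf E^aM_k^a\le2$. Define
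$$
\Delta_l=\sum_{a=0,1}\overline{\mathsf E^a\big[M_{l-1}^aD_l\big]} .
$$
Write $M_{l-1}^a$ as the sum of its nonnegative increments, with $M_{-1}^a=0$, and apply Eq. (22) after each increment. This yields
$$
\sum_l\frac{\Delta_l}{\min(y_l,\ln k)}\le C . \tag{24}
$$

Now fix $l$. In the vertex or edge term, write $D_i$ for the value of $D_l$ on the $i$-th path. For fixed $d$, $i\ne i'$ and $j<l$,
$$
\overline{\mathsf E_QD_i}\le2\Delta_l,\qquad \overline{\mathsf E_Q\big[\mathsf E_Q(D_i|\mathcal F_j)\,\mathsf E_Q(D_{i'}|\mathcal F_j)\big]}\le4\Delta_l^2 . \tag{25}
$$
The first bound is Eq. (12) at $j=0$.

For the second, apply Eq. (12) to both conditional means. This gives four terms, indexed by $\sigma,\sigma'$. In each of them $Qt_j^\sigma t_j^{\sigma'}\le\sqrt{Q^\sigma Q^{\sigma'}}$, so the sum over paths factorises. Paths $i$ and $i'$ each contribute at most a factor $\mathsf E^a[M_{l-1}^aD_l]$, for the appropriate $a$. Every other path contributes at most 1. Independence of the surveys then gives Eq. (25).

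## VI. Correlations at a single step

Keep $l$ fixed, put $y=y_l$ and $\hat y=\min(y,1)$, and condition on $\mathcal F_{l-1}$. Let $u_1,\dots,u_d$ be the nodes reached at step $l$. Their law under $Q$ has density
$$
\rho=e^{y(f_l-f_{l-1})}\Big/\prod_ir(u_i)
$$
with respect to $R_1\otimes\dots\otimes R_d$. Let $\mathsf E_i$ average over $u_i\sim R_i$. Put $e_i(u_i)^2=\mathsf E_{u'\sim R_i}\delta(u_i,u')^2$, so that $\mathsf E_ie_i^2=D_i$. We claim that, for $i\ne i'$,
$$
\begin{aligned}
\rho&\le2\,\mathsf E_i\rho,\\
|(1-\mathsf E_i)\rho|&\le C\sqrt{\hat y}\;e_i\,\mathsf E_i\rho,\\
|(1-\mathsf E_i)(1-\mathsf E_{i'})\rho|&\le C\,e_ie_{i'}\,\mathsf E_i\mathsf E_{i'}\rho .
\end{aligned}\tag{26}
$$

As a function of $u=u_i$, the density is proportional to $K(u,w)/r(u)$. In the edge term, $w$ is the other node. In the vertex term, $w$ is $J$ of the other nodes, by Eq. (10). Thus
$$
\frac{\rho}{\mathsf E_i\rho}\le\frac{q(u)+q(w)}{r(u)\max(\bar q,q(w))}\le2 .
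$$
This is the first bound. Applying it to every index gives $\rho\le2^d$.

For the second bound, let $\mathbf 1$ be a survey whose fields all equal 1, so that $K(u,\mathbf 1)=q(u)$. For the kernel $1-K$, the squared norm of $w-\mathbf 1$ is at most $q(w)$, and that of $w$ is at most $y$. By Cauchy–Schwarz,
$$
|K(u,w)-K(u',w)|\le\min\Big\{|q(u)-q(u')|+\nu\sqrt{q(w)},\ \nu\sqrt y\Big\}.
$$
Use the first estimate if $y\ge1$. If $y<1$, use the second together with $K\ge1/e$. In both cases
$$
\frac{|K(u,w)-K(u',w)|}{\max\big(K(u,w),K(u',w)\big)}\le3\sqrt{\hat y}\;\delta(u,u'). \tag{27}
$$
Taking $w=\mathbf 1$ gives the same bound for $q$, and hence for $r$. Relative differences of this form are subadditive under products and quotients. So $\rho$ obeys Eq. (27) with 6 in place of 3. Averaging over $u'$ and using $\rho\le2\mathsf E_i\rho$ proves the second bound.

For the third bound, vary $u_i$ and $u_{i'}$ over pairs at distances $\delta$ and $\delta'$. Call the four values of the density $\rho_{00},\rho_{10},\rho_{01},\rho_{11}$. Each is at most $4\mathsf E_i\mathsf E_{i'}\rho$, so it is enough to bound their mixed difference by $C\delta\delta'$ times their maximum. If either distance exceeds $1/100$, this follows from the bound on relative differences.

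Otherwise, write $K(u,u)=(1+x)K(u,u')$ and $K(u',u')=(1+x')K(u,u')$ for the first pair. Equation (27) gives $|x|,|x'|\le4\delta$, and Eq. (21) gives $-(x+x')\le\delta^2$. Therefore
$$
y\|u-u'\|^2=-\ln(1+x)-\ln(1+x')\le C\delta^2 ,
$$
and likewise for the second pair. By Eq. (13), $|\ln(\rho_{00}\rho_{11}/\rho_{10}\rho_{01})|\le C\delta\delta'$. The required bound now follows from
$$
\rho_{11}-\rho_{10}-\rho_{01}+\rho_{00}=\frac{(\rho_{10}-\rho_{00})(\rho_{01}-\rho_{00})}{\rho_{00}}+\Big(\rho_{11}-\frac{\rho_{10}\rho_{01}}{\rho_{00}}\Big).
$$
This proves Eq. (26).

*Near additivity.* Put $\pi_i=\rho/\mathsf E_i\rho$. For $n=1,2$ we claim
$$
\Gamma_n:=\mathsf E_Q\Big[\ln^n\rho-\sum_i\ln^n\pi_i\,\Big|\,\mathcal F_{l-1}\Big],\qquad|\Gamma_n|\le C^d\sum_{i<i'}D_iD_{i'} . \tag{28}
$$

For $s\in[0,1]^d$, define $\Gamma_n(s)$ by the same formula from the density
$$
\rho_s=\prod_i\big(s_i+(1-s_i)\mathsf E_i\big)\rho .
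$$
It is a signed sum of $d+1$ means, under $\bigotimes R_i$, of $\psi(x,v)=x\ln^n(x/v)$. Here $x=\rho_s$, and $v$ is either $1$ or $\mathsf E_m\rho_s$ for some $m$.

If at most one $s_i$ is nonzero, then $\rho_s$ depends on one variable only and $\Gamma_n(s)=0$. Moreover, with $\partial_i=\partial/\partial s_i$, we have $\partial_i\Gamma_n=0$ at $s_i=0$. Indeed, $x$ and $v$ then do not depend on $u_i$, while $\partial_ix$ and $\partial_iv$ have zero $\mathsf E_i$-mean. Switching the coordinates on one at a time and using Taylor's formula gives
$$
\Gamma_n=\sum_{i<i'}\int_0^1\!\!\int_0^1(1-s_i)(1-s_{i'})\,\partial_i^2\partial_{i'}^2\Gamma_n(s)\,ds_i\,ds_{i'} ,
$$
with the remaining coordinates fixed at 0 or 1 in each term.

Let $G$ be $\rho_s$ or $\mathsf E_m\rho_s$. It is affine in each $s_i$, and $x/2\le G\le2^d$. Averaging Eq. (26) gives
$$
|\partial_iG|\le Ce_i\,\mathsf E_iG,\qquad|\partial_i\partial_{i'}G|\le Ce_ie_{i'}\,\mathsf E_i\mathsf E_{i'}G .
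$$
The ratio $\mathsf E_iG/G$ is at most $(1-s_i)^{-1}$. The ratio $\mathsf E_i\mathsf E_{i'}G/G$ is at most $(1-s_i)^{-1}(1-s_{i'})^{-1}$. Both ratios are also at most $2^{d+1}/x$. Taking weighted geometric means of these bounds, we get
$$
|\partial_iG|\le\lambda_iG,\qquad|\partial_i\partial_{i'}G|\le\lambda_i\lambda_{i'}G,\qquad\lambda_i=Ce_i(1-s_i)^{-7/8}(2^{d+1}/x)^{1/8}.
$$
The chain rule now yields
$$
|\partial_i^2\partial_{i'}^2\psi|\le Cx\big(1+|\ln(x/v)|\big)^2\lambda_i^2\lambda_{i'}^2\le C^d\,e_i^2e_{i'}^2\,(1-s_i)^{-7/4}(1-s_{i'})^{-7/4}.
$$
In the last step, the remaining factor $\sqrt x$ absorbs the logarithms. The mean of $e_i^2e_{i'}^2$ is $D_iD_{i'}$, and the integrals converge. This proves Eq. (28).

## VII. Removing one step at finite $k$

Take $1<l<k$ and $p\in[1/2,3/2]$. We move the parameter $y=y_l$ to $py$ and adjust the surveys accordingly.

Let $I$ be a single index or the set of all indices. Write $\mathsf E_I$ for the corresponding average, and put
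$$
\pi_I=\rho/\mathsf E_I\rho,\qquad g_I(p)=\frac1p\ln\mathsf E_I\pi_I^p .
$$
Let $\psi_I(p)$ be the change in $f_0$ when $f_l$ is replaced by $f_l+g_I(p)/y$ in Eq. (4). Define
$$
\Psi(p)=\mathcal B\big(\psi_{\rm all}(p)\big),\qquad\Psi_1(p)=\mathcal B\Big(\sum_i\psi_i(p)\Big). \tag{29}
$$
Both functions vanish at $p=1$.

*Moving all surveys.* If $y_{l-1}\le py\le y_{l+1}$, then $\Phi+\Psi(p)$ is the value of a trial whose $l$-th parameter is $py$.

To construct it, give step $l$ the parameter $py$ and the transition law $R$. Attach to each leaf the number $U=-y^{-1}\ln r(u)$, where $u$ is its ancestor at depth $l$. Since
$$
f_l+\sum_iU_i=f_{l-1}+y^{-1}\ln\rho ,
$$
the modified recursion gives $[f+\sum_iU_i]=f_0+\psi_{\rm all}(p)$.

Let $\omega^p$ be the modified survey with path law $Q^U$, and let $\mu^p$ be its distribution. By Eq. (9), the bracket of $f$ for the surveys $\omega_i^p$ is $f_0+\psi_{\rm all}(p)-\sum_i[U_i]$. Each $|[U_i]|$ is at most $y^{-1}\ln2$, because $1/r\le2$ has $R$-mean one. These terms therefore cancel in $\mathcal B$, and the new trial has value $\Phi+\Psi(p)$.

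*Moving one survey.* If $y\le py\le y_{l+1}$, then
$$
|\Psi_1(p)|\le C_ck^{-4}. \tag{30}
$$
To see this, use $k+1$ steps, with both $y$ and $py$ among the parameters. Let each original survey be idle at $py$, and each $\omega^p$ be idle at $y$. Replacing only $\omega_i$ by $\omega_i^p$ means that $u_i$ is averaged first, with parameter $py$. By the preceding calculation, this changes $f_0$ by $\psi_i(p)-[U_i]$.

Hence $\Psi_1(p)$ is the first variation of $\Phi$ in the direction $\mu^p-\mu$. By Eq. (14), it equals $c\langle\mu^p-\mu,\mu-J\mu\rangle$. We have $\|\mu^p-\mu\|\le\sqrt2$, and the idle step does not affect $\|\mu-J\mu\|$. Equation (20) now gives Eq. (30).

*Derivatives.* For $p\in[1/2,3/2]$,
$$
|\Psi'''(p)|+|\Psi_1'''(p)|\le C_c\frac{\hat y\,\Delta_l}{y},\qquad|\Psi''(1)-\Psi_1''(1)|\le C_c\frac{\Delta_l^2}{y}. \tag{31}
$$

The density $\pi_I$ has mean one and is at most $2^d$, so $|g_I|\le d\ln2$. By Eq. (26) and the Efron–Stein inequality, its variance is at most $C^d\hat y\sum_iD_i$. For $0<x\le2^d$, the function $x^p-1-p(x-1)$ and its first three $p$-derivatives are bounded in modulus by $C^d(x-1)^2$. It follows that
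$$
|g_I'|+|g_I''|+|g_I'''|\le C^d\hat y\sum_iD_i .
$$
In particular, these derivatives are uniformly bounded by $C^d$.

Let $Q_p$ be the reweighted law on $\mathcal F_l$ for $f_l+g_I(p)/y$. Put $\theta_j=(y_{j+1}-y_j)/y$ for $0\le j<l$, so that $\sum_j\theta_j=1$. Equation (8) gives $Q_p\le4^dQ$ and
$$
\partial_p\ln Q_p=g_I'-\sum_j\theta_j\,\mathsf E_{Q_p}[g_I'|\mathcal F_j].
$$
Since $y\psi_I'=\mathsf E_{Q_p}g_I'$, we obtain
$$
y\psi_I''=\mathsf E_{Q_p}\Big[g_I''+g_I'^{\,2}-\sum_j\theta_j\,\mathsf E_{Q_p}[g_I'|\mathcal F_j]^2\Big]. \tag{32}
$$
The logarithmic derivatives of $Q_p$ and of its conditional laws are at most $4\sup|g_I'|\le C^d$ in modulus. One more differentiation therefore gives
$$
y|\psi_I'''|\le C^d\,\mathsf E_{Q_p}\big[|g_I'|+|g_I''|+|g_I'''|\big]\le C^d\hat y\sum_i\mathsf E_QD_i .
$$
The Poisson mean of $C^d$ is at most $C_c$. Equation (25) thus proves the first part of Eq. (31).

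At $p=1$, Eq. (32) becomes
$$
y\psi_I''(1)=\mathsf E_Q\Big[\ln^2\pi_I-2\ln\pi_I-\sum_j\theta_j\,\mathsf E_Q[\ln\pi_I|\mathcal F_j]^2\Big].
$$
Take the term with $I$ equal to all indices and subtract the sum of the single-index terms. The first two parts leave $\mathsf E_Q[\Gamma_2-2\Gamma_1]$.

For the last part, put $\kappa_i=\mathsf E_Q[\ln\pi_i|\mathcal F_{l-1}]$. Equation (26) gives $0\le\kappa_i\le CD_i$, and
$$
\mathsf E_Q[\ln\rho|\mathcal F_{l-1}]=\sum_i\kappa_i+\Gamma_1 .
$$
On expanding the square, the diagonal terms in $i$ cancel. What remains consists of products $\mathsf E_Q[\kappa_i|\mathcal F_j]\,\mathsf E_Q[\kappa_{i'}|\mathcal F_j]$ with $i\ne i'$, and terms bounded by $C^d\,\mathsf E_Q[\,|\Gamma_1|\,|\mathcal F_j]$. By Eqs. (25) and (28), all these terms average to at most $C^d\Delta_l^2$. This proves the second part of Eq. (31).

*The cost of merging.* Let
$$
\epsilon=\epsilon_l=\min(y_{l+1}-y_l,\;y_l-y_{l-1})/y_l ,
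$$
and suppose $\epsilon\le1/2$. Both $p=1+\epsilon$ and $p=1-\epsilon$ give admissible trials. In one of them two parameters coincide, so its value is at least $b_{k-1}$. The other has value at least $b_k$. By Eq. (20) and Taylor's formula,
$$
b_{k-1}-b_k\le C_ck^{-16}+\epsilon^2\Psi''(1)+C_c\epsilon^3\hat y\Delta_l/y .
$$
Taylor's formula also gives
$$
\epsilon^2|\Psi_1''(1)|\le4\,|\Psi_1(1+\epsilon)-2\Psi_1(1+\epsilon/2)|+C_c\epsilon^3\hat y\Delta_l/y .
$$
Combining these with Eqs. (30) and (31), we find
$$
b_{k-1}-b_k\le C_c\Big(k^{-4}+\frac{\epsilon^2\Delta_l^2+\epsilon^3\hat y\Delta_l}{y}\Big). \tag{33}
$$

*The choice of the step.* Put $\chi(y)=\min(y/\ln k,\ \ln k/y)^{1/3}$. Then $\chi\le1$ and $\int_0^\infty\chi(y)\,dy/y=6$. The intervals $[y_l,(1+\epsilon_l)y_l]$ have disjoint interiors, and $\epsilon_l\le1$. Using also Eq. (19), we get
$$
\sum_l\epsilon_l\chi(y_l)\le C,\qquad\sum_l\epsilon_l\le C\ln k .
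$$
Together with Eq. (24), this shows that some $l$ with $1<l<k$ satisfies all of
$$
\Delta_l\le\frac{C\min(y_l,\ln k)}k,\qquad\epsilon_l\chi(y_l)\le\frac Ck,\qquad\epsilon_l\le\frac{C\ln k}k\le\frac12 .
$$
Now $\hat y\le\min(y,\ln k)$ and $\min(y,\ln k)^2/y=\chi(y)^3\ln k$. For this $l$, the fraction in Eq. (33) is therefore at most
$$
C\ln k\,\Big(\frac{\epsilon^2\chi^3}{k^2}+\frac{\epsilon^3\chi^3}k\Big)\le\frac{C\ln k}{k^4}.
$$
This proves Eq. (18), and with it the theorem. ∎

## VIII. Discussion

The one-step calculation of [5] bounds $x_c(c)$ from one side, and the Mézard–Parisi formula identifies $x_c(c)$ only as $k\to\infty$. Equation (2) encloses it at every finite $k\ge2$ and every $c>e$. An accuracy $\varepsilon$ is reached with $k$ of order $(\varepsilon^{-1}\ln\varepsilon^{-1})^{1/3}$. The proof does not need an optimal trial to exist, nor the cavity equation to have a unique or stable solution.

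Equation (17) also locates the non-integer fields proposed in [5] within the hierarchy. Whatever they achieve with $k$ steps, integer fields achieve with $k+1$. Harangi's extended one-step bound for regular graphs [8] is a related construction.

The result has limits. The constant $e^{C_0c}$ is far too large to give useful error bars on the numerical values in [5]. The theorem does not decide at which connectivities a finite number of steps is exact. We also have no lower bound on the error, and the analogy with [15] suggests that the best general rate may be $k^{-4}$. Reaching that rate along the present lines would seem to require estimates like Eq. (13) for three and four surveys at once.
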